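\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Se}{\mathsf{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{On the Coxeter transformations \\ for cyclic and affine Tamari posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

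\begin{document}

\maketitle

\begin{abstract}
  The square of the Serre functor of a poset of periodic forests is
  shown to be, up to a shift, the rotation of forests. It follows that
  the cyclic and affine Tamari lattices are derived equivalent to
  products having a Tamari lattice as a factor, and that they are
  fractionally Calabi-Yau.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Chapoton proved in \cite{chapoton} that the Coxeter transformation
$\theta$ of a Tamari lattice has finite order, by identifying
$\pm\theta^2$ with the anticyclic map $\tau$ of the dendriform operad.
Rognerud \cite{rognerud} lifted this periodicity to the derived
category: Tamari lattices are fractionally Calabi-Yau, which means that
some power of the Serre functor is a shift. Kleinau \cite{kleinau} has
recently done the same for all Cambrian lattices, and Gottesman
\cite{gottesman} for lattices of paths in a rectangle.

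A simply-laced Cambrian lattice is the exchange graph of a cluster
algebra of finite type, ordered by means of an acyclic initial quiver.
If the initial quiver is an oriented cycle of length $n$, one gets
another order on the clusters of type $D_n$. This is the affine Tamari
lattice of Barkley and Defant \cite{bd}, a quotient of their cyclic
Tamari lattice. The expectation that the poset of the oriented cycle is
also fractionally Calabi-Yau is due to Chapoton \cite{weights}. The
result of \cite{kleinau} does not cover it, as it concerns torsion
classes of hereditary algebras.

The present article proves that both lattices are fractionally
Calabi-Yau, over any field. The dimension is $(n-1)(3n+2)/6n$ for the
affine lattice and $n(3n-1)/6n$ for the cyclic one. More precisely,
each of them is derived equivalent to the product of an ordinary Tamari
lattice by a poset with only $3n-2$ or $4n-2$ elements. A factorization
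of this kind holds for a family of $2^n$ lattices of torsion classes of
Nakayama algebras, of which these are the two extremes.

Everything comes from a relation in the lower half of the cyclic Tamari
lattice, whose elements are periodic forests. There the square of the
Serre functor is, up to a shift, an automorphism of the poset itself,
namely the rotation. This gives a short new proof of Rognerud's theorem.
It also gives a concrete model for the anticyclic map: the tensor
product of $\tau$ with the Coxeter transformation of a chain is the
rotation of a finite set of forests.

Two tools are borrowed. The first is the Taylor resolution, a variant
of the antichain resolutions used in \cite{rognerud,gottesman}. The
second is to build a tilting complex from successive images of one
object under the Serre functor. This goes back to Ladkani
\cite{ladkani}; see \cite{clr,xing,pan} for related factorizations
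involving rational Dyck paths.

In the dictionary of \cite{weights}, the two small factors have the
cardinalities and Calabi-Yau dimensions of the singularities
$x^3+xy^n$ and $x^3+y^{2n}$. We do not prove an equivalence with
Fukaya-Seidel categories, and we do not decide which other initial
quivers give fractionally Calabi-Yau posets.

The first three sections set up forests, posets and derived categories.
The theorems are stated and proved in section \ref{principal}.

\section{Periodic forests}

An integer $n\geq 2$ is fixed throughout. Intervals are intervals of
integers, and subsets of $\ZZ/n$ are identified with $n$-periodic
subsets of $\ZZ$.

A bracket function is a map $t:\ZZ\to\ZZ\cup\{\infty\}$ such that
$t(i)\geq i$ and $t(i+n)=t(i)+n$ for all $i$, and
\begin{equation}
  \label{bracket}
  i\leq j\leq t(i)\quad\Longrightarrow\quad t(j)\leq t(i).
\end{equation}
Taking $j=i+n$ shows that either $t(i)\leq i+n-1$ or $t(i)=\infty$.

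A bracket function $x$ with only finite values is called a periodic
forest. The intervals $[i,x(i)]$ are then nested or disjoint, so they
are the subtrees of a planar forest on the vertex set $\ZZ$. We say
that $k$ is an ancestor of $l$ if $k\leq l\leq x(k)$; in particular $l$
is its own ancestor. A vertex with no other ancestor is a root. The
parent of any other vertex $l$ is its largest ancestor different from
$l$. Every vertex has finitely many ancestors, the smallest of which is
a root.

The support of $x$ is the set of all $l$ such that $x(i)>l$ for some
$i\leq l$. If $r$ is a root, then $r-1$ is not in the support. Hence the
support of a periodic forest is never the whole of $\ZZ$.

The rotation $\rho$, of order $n$, is defined by $(\rho t)(i+1)=t(i)+1$.

\begin{lemma}
  \label{cover}
  Let $t$ be a bracket function and $i\leq m\leq\infty$. Suppose that
  for each $l\in[i,m)$ there is some $k\in[i,l]$ with $t(k)>l$. Then
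  $t(i)\geq m$.
\end{lemma}
\begin{proof}
  Otherwise the hypothesis for $l=t(i)$ contradicts (\ref{bracket}).
\end{proof}

Let $t$ be a bracket function and $K$ a subset of $\ZZ/n$ on which $t$
is finite. Define $t_K(i)$ as the smallest $l\geq i$ such that no
$k\in K$ satisfies $i\leq k\leq l\leq t(k)$, or as $\infty$ if there is
no such $l$. Bracket functions are compared pointwise.

\begin{lemma}
  \label{join}
  The map $t_K$ is a bracket function. A bracket function $z$ satisfies
  $z\geq t_K$ if and only if $z(k)>t(k)$ for all $k\in K$.

  If $t$ is a forest, then $t_K$ is a forest if and only if $K$ does
  not contain all the roots of $t$. If $t$ is not a forest, then $t_K$
  is always a forest.
\end{lemma}
\begin{proof}
  If $i\leq j\leq l=t_K(i)$, then $l$ satisfies the condition defining
  $t_K(j)$. This gives (\ref{bracket}). Clearly $t_K(k)>t(k)$ for
  $k\in K$. Conversely, assume that $z>t$ on $K$. For $l\in[i,t_K(i))$
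  there is $k\in[i,l]$ with $z(k)>t(k)\geq l$, so $z(i)\geq t_K(i)$ by
  Lemma \ref{cover}.

  Next, $t_K$ is a forest if and only if some integer lies in none of
  the intervals $[k,t(k)]$, $k\in K$. Indeed, if there is one such
  integer, there are arbitrarily large ones and $t_K$ is finite. If
  $t_K$ is a forest, any integer outside its support will do.

  When $t$ is a forest, the intervals of the roots cover $\ZZ$, and a
  root lies in no interval but its own. When $t(l)=\infty$, the integer
  $l$ lies in no finite interval $[k,t(k)]$, by (\ref{bracket}).
\end{proof}

For two forests $x$ and $y$, let $G(x,y)$ be the set of integers $q$
with the following property: there is $i\leq q$ such that $y(i)>q$ and
$[i,q)$ contains no ancestor of $q$ in $x$. This set is periodic. It is
contained in the support of $y$, hence is not $\ZZ$, and it increases
with $y$.

\begin{lemma}
  \label{key}
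  Let $x$ and $y$ be forests and $K\subseteq\ZZ/n$.
  \begin{enumerate}
  \item One has $y\leq x_K$ if and only if $G(x,y)\subseteq K$.
  \item One has $\rho x\leq y$ if and only if $G(x,y)$ contains every
    vertex which is not a root of $x$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Ancestors, parents and roots refer to $x$.

  Assume that $y\leq x_K$. Let $q\in G(x,y)$, with $i$ as in the
  definition. Then $x_K(i)>q$, so $q$ has an ancestor in $K\cap[i,q]$,
  which can only be $q$ itself. Conversely, assume that
  $G(x,y)\subseteq K$, and let $l\in[i,y(i))$. The smallest ancestor $q$
  of $l$ in $[i,l]$ belongs to $G(x,y)$, hence to $K$. Therefore
  $x_K(i)\neq l$. This proves that $x_K(i)\geq y(i)$.

  A vertex $q$ with parent $p$ is in $G(x,y)$ if and only if $y(i)>q$
  for some $i\in[p+1,q]$. If $\rho x\leq y$, then
  $y(p+1)\geq x(p)+1>q$, so this holds. Conversely, assume that it holds
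  for all non-roots, and let $p$ be any integer. Each $l\in[p+1,x(p)]$
  has a parent which is at least $p$, so $y(i)>l$ for some
  $i\in[p+1,l]$. Lemma \ref{cover} gives $y(p+1)\geq x(p)+1$.
\end{proof}

\section{Cyclic and affine Tamari posets}

Let $\CC(n)$ be the poset of all bracket functions. It is closed under
pointwise minimum and has the constant function $\infty$ as greatest
element, so it is a lattice. The periodic forests form a lower set
$\FF(n)$, whose least element is the identity map.

For $r\in\ZZ/n$, let $W_r$ be the set of forests with $x(r)=r+n-1$, that
is, whose only root modulo $n$ is $r$. These are pairwise disjoint upper
sets of $\FF(n)$, and $\rho W_r=W_{r+1}$. An element of $W_r$ is the
same thing as a map $t$ from $[r+1,r+n-1]$ to itself satisfying
$t(i)\geq i$ and (\ref{bracket}). By \cite{huang}, $W_r$ is therefore
isomorphic to the Tamari lattice $\TT(n-1)$ of planar binary trees with
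$n-1$ inner vertices.

For $J\subseteq\{0,\dots,n-1\}$, consider the induced subposet
\begin{equation}
  \CC_J(n)=\CC(n)\setminus\bigcup_{r\in J}W_r .
\end{equation}
When $J$ is the full set, it is denoted by $\Aff(n)$.

These posets have a standard interpretation, which is not used in the
proofs. Let $M(i,j)$ be the uniserial nilpotent representation of the
oriented $n$-cycle with composition factors $i,\dots,j-1$ from the top.
A bracket function $t$ encodes the torsion class whose indecomposable
objects are the $M(i,j)$ with $j\leq t(i)$. By restriction, $\CC_J(n)$
is the lattice of torsion classes of the Nakayama algebra whose
projective module with top $r$ has length $n-1$ for $r\in J$ and length
$n$ otherwise. Thus $\CC(n)$ is the cyclic Tamari lattice and $\Aff(n)$
is the affine Tamari lattice of \cite{bd}. For $n\geq 3$, the algebra
attached to $\Aff(n)$ is the cluster-tilted algebra of the oriented
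$n$-cycle.

Let $[m]$ be the chain $1<\dots<m$. We will also need the small posets
\begin{equation}
  \EE_J(n)=\big([2n-1]\times[2]\big)\setminus\{(2r+1,1)\mid r\in J\}.
\end{equation}
When $J$ is the full set, this poset has $3n-2$ elements and is denoted
by $\EE(n)$.

\section{Modules over posets}

\subsection{Resolutions}

Let $\kk$ be a field and $\Pi$ a finite poset. A module over $\Pi$ is a
covariant functor from $\Pi$ to finite-dimensional vector spaces. For a
convex subset $X$, the module $\kk[X]$ has value $\kk$ on $X$ and $0$
elsewhere, with identity maps inside $X$. The simple modules are the
$\kk[x]$ for $x\in\Pi$. The indecomposable projective and injective
modules are
\begin{equation}
  P_x=\kk[\{y\mid y\geq x\}]\quad\text{and}\quad
  I_x=\kk[\{y\mid y\leq x\}].
\end{equation}

\begin{lemma}
  \label{taylor}
  Let $(U_k)_{k\in N}$ be a finite family of upper sets. For
  $K\subseteq N$, put $U_K=\bigcap_{k\in K}U_k$, with $U_\emptyset=\Pi$.
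  Then $\kk[\Pi\setminus\bigcup U_k]$ has a resolution whose term of
  homological degree $j$ is $\bigoplus_{|K|=j}\kk[U_K]$, with the
  simplicial boundary as differential. Dually, a family of lower sets
  gives a coresolution.
\end{lemma}
\begin{proof}
  At $y\in\Pi$, the complex has as basis all subsets of
  $\{k\mid y\in U_k\}$. It is acyclic unless this set is empty.
\end{proof}

\subsection{Serre functor and Coxeter transformation}

Let $\DD(\Pi)$ be the bounded derived category of modules. We write
$\Hom^*$ for morphisms of all degrees and $\langle\cdots\rangle$ for the
thick subcategory generated by some objects. For $X\subseteq\Pi$, let
\begin{equation}
  \DD_X=\langle \kk[x]\mid x\in X\rangle\quad\text{and}\quad
  \PP_X=\langle P_x\mid x\in X\rangle .
\end{equation}
Thus $Z$ is in $\DD_X$ if and only if its homology vanishes outside $X$,
if and only if $\Hom^*(Z,I_y)=0$ for all $y\notin X$.

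The Serre functor $\Se$ is characterized by a natural duality between
$\Hom(Y,Z)$ and $\Hom(Z,\Se Y)$, so it commutes with equivalences. On a
complex of projective modules, it replaces each $P_x$ by $I_x$ and each
inclusion $P_y\to P_x$ by the surjection $I_y\to I_x$. The Coxeter
transformation $\theta$ is the opposite of the map induced by $\Se$ on
the Grothendieck group $\ZZ\Pi$. On a product of posets, one has
$\Se(Y\boxtimes Z)\simeq\Se Y\boxtimes\Se Z$ for the exterior tensor
product.

The next two Lemmas are standard. For the second one, see also
\cite[Th.~1.2]{rognerud}.

\begin{lemma}
  \label{restrict}
  Let $X$ be a subset of $\Pi$, with the induced order.
  \begin{enumerate}
  \item For $Y\in\PP_X$ and any $Z$, restriction gives a bijection from
    $\Hom^*(Y,Z)$ to $\Hom^*(Y|_X,Z|_X)$. It induces an equivalence
    $\PP_X\simeq\DD(X)$.
  \item For $Y\in\PP_X$, one has $\Se(Y|_X)\simeq(\Se Y)|_X$.
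  \item One has $Y\in\PP_X$ if and only if $\Hom^*(Y,Z)=0$ for all
    $Z\in\DD_{\Pi\setminus X}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $x\in X$, the modules $P_x$ and $I_x$ restrict to the modules with
  the same names over $X$, and $\Hom^*(P_x,Z)$ is the homology of $Z$ at
  $x$. This gives the first two claims. For the last one,
  $\Hom^*(Y,\kk[y])$ counts the occurrences of $P_y$ in a minimal
  complex of projective modules representing $Y$.
\end{proof}

\begin{lemma}
  \label{objects}
  Assume that $\Pi$ has a least or a greatest element. Let $g$ be an
  automorphism of $\Pi$ and $q\geq 1$. If $\Se^q P_x\simeq P_{gx}[p]$
  for all $x$, then $\Se^q\simeq g[p]$ as functors.
\end{lemma}
\begin{proof}
  The equivalence $g^{-1}\Se^q[-p]$ is given by a complex of bimodules
  over the incidence algebra. As it fixes each $P_x$, this complex is
  quasi-isomorphic to the algebra twisted by an automorphism fixing the
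  idempotents of the vertices. Such an automorphism multiplies the basis
  element $x\leq y$ by a scalar $c(x,y)$, with $c(x,y)c(y,z)=c(x,z)$. If
  $o$ is a least element, then $c(x,y)=c(o,y)/c(o,x)$ and the
  automorphism is inner. The other case is symmetric.
\end{proof}

An object $M$ is tilting if $\langle M\rangle=\DD(\Pi)$ and
$\Hom^*(M,M)$ is concentrated in degree $0$. Exterior products of
tilting objects are tilting. We use Rickard's theorem \cite{rickard} in
the following form.

\begin{theorem}
  \label{rick}
  Let $M=\bigoplus M_i$ and $M'=\bigoplus M'_i$ be tilting objects over
  $\Pi$ and $\Pi'$. Suppose that there is an isomorphism
  $\End(M)\simeq\End(M')$ matching the idempotents of these
  decompositions. Then there is a triangulated equivalence
  $\DD(\Pi)\simeq\DD(\Pi')$ sending each $M_i$ to $M'_i$.
\end{theorem}

\subsection{Chains}

Over the chain $[2n-1]$, let $V(a,b)=\kk[\{a+1,\dots,b\}]$ for
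$0\leq a<b\leq 2n-1$. This notation extends to all integers with
$a<b<a+2n$ by the rule $V(b,a+2n)=V(a,b)[-1]$. The resolutions
$P_{b+1}\to P_{a+1}$, where $P_{2n}=0$, give
\begin{equation}
  \label{chain}
  \Se V(a,b)\simeq V(a+1,b+1)[1],\qquad V(a+2n,b+2n)=V(a,b)[-2].
\end{equation}
In particular $\Se^{2n}\simeq[2n-2]$ over this chain. Over the chain
$[2]$, one has
\begin{equation}
  \label{two}
  \Se P_2\simeq P_1,\qquad \Se P_1\simeq I_1,\qquad \Se I_1\simeq P_2[1].
\end{equation}

\section{Periodicity Theorems}
\label{principal}

The first result is an analogue of the relation $\tau=\pm\theta^2$ of
\cite{chapoton}. It holds for functors, and the anticyclic map is
replaced by a permutation.

\begin{theorem}
  \label{rotation}
  On $\DD(\FF(n))$, one has $\Se^2\simeq\rho\,[n-1]$.
\end{theorem}

\begin{theorem}
  \label{product}
  There is a triangulated equivalence
  \begin{equation}
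    \label{eqforest}
    \DD(\FF(n))\simeq\DD\big(\TT(n-1)\times[2n-1]\big)
  \end{equation}
  sending $\DD_{W_r}$ onto $\DD_{\TT(n-1)\times\{2r+1\}}$ for
  $0\leq r<n$. For every $J$, there is a triangulated equivalence
  \begin{equation}
    \label{eqlattice}
    \DD(\CC_J(n))\simeq\DD\big(\TT(n-1)\times\EE_J(n)\big).
  \end{equation}
\end{theorem}

\begin{theorem}
  \label{main}
  The affine and cyclic Tamari lattices are fractionally Calabi-Yau:
  \begin{align}
    \Se^{6n}&\simeq[(n-1)(3n+2)] &&\text{on }\DD(\Aff(n)),\\
    \Se^{6n}&\simeq[n(3n-1)] &&\text{on }\DD(\CC(n)).
  \end{align}
\end{theorem}

We give three consequences before turning to the proofs.

\begin{corollary}
  The Coxeter transformations of $\Aff(n)$ and $\CC(n)$ satisfy
  $\theta^{6n}=\Id$. For $n\geq 3$, the lattice $\Aff(n)$ is not derived
  equivalent to a Cambrian lattice of type $D_n$, where $D_3=A_3$.
\end{corollary}
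\begin{proof}
  Both shifts are even. By \cite{kleinau}, these Cambrian lattices have
  Calabi-Yau dimension $n(n-1)/(2n-1)$. This equals $(n-1)(3n+2)/6n$
  only for $n=2$.
\end{proof}

Let $\tau$ be the anticyclic map of the dendriform operad on
$\ZZ\TT(n-1)$. By \cite[Th.~6.1]{chapoton}, it is $(-1)^{n-1}\theta^2$.
Let $\theta'$ be the Coxeter transformation of the chain $[n-1]$.

\begin{corollary}
  The map $\tau\otimes\theta'$ is conjugate over $\ZZ$ to the
  permutation $\rho$ of the periodic forests with at least two roots
  modulo $n$.
\end{corollary}
\begin{proof}
  Let $s_1,\dots,s_{2n-1}$ be the classes of the simple modules over
  $[2n-1]$, and let $s_0$ be the opposite of their sum. By
  (\ref{chain}), the Coxeter transformation $\theta''$ of this chain
  sends $s_j$ to $s_{j+1}$, with indices modulo $2n$. By Theorems
  \ref{rotation} and \ref{product}, the map $\rho$ on $\ZZ\FF(n)$ is
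  identified with $\tau\otimes(\theta'')^2$. Dividing by the span of the
  sets $W_r$ amounts to killing the $s_j$ with $j$ odd. What is left of
  the second factor is generated by $s_0,s_2,\dots,s_{2n-2}$, with sum
  zero, permuted cyclically. This is the map $\theta'$.
\end{proof}

An algebra of global dimension at most $d$ is
$d$-representation-finite if and only if each indecomposable projective
module is $(\Se[-d])^\ell I$ for some injective module $I$ and some
$\ell\geq 0$, see \cite{io}.

\begin{corollary}
  The incidence algebra of $\FF(n)$ is $(n-1)$-representation-finite.
\end{corollary}
\begin{proof}
  The resolutions in the next proof show that injective modules have
  projective dimension at most $n-1$. The global dimension is finite,
  hence at most $n-1$. By Theorem \ref{rotation}, one can take $\ell=1$.
\end{proof}

\subsection{Proof of the rotation theorem}

As $\Se P_x=I_x$, Theorem \ref{rotation} follows from Lemma
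\ref{objects} and the next statement.

\begin{proposition}
  For every $x$ in $\FF(n)$, one has $\Se I_x\simeq P_{\rho x}[n-1]$.
\end{proposition}
\begin{proof}
  Let $N=\ZZ/n$ and let $R\subseteq N$ be the set of roots of $x$. The
  complement of $\{z\mid z\leq x\}$ in $\FF(n)$ is the union of the
  upper sets $U_k=\{z\mid z(k)>x(k)\}$ for $k\in N$. By Lemma
  \ref{join}, the module $\kk[U_K]$ is $P_{x_K}$ if $R\not\subseteq K$,
  and is zero otherwise. Lemma \ref{taylor} thus gives a projective
  resolution of $I_x$. Hence $\Se I_x$ is a complex with one summand
  $I_{x_K}$ in homological degree $|K|$ for each $K$ not containing $R$.

  Let us evaluate this complex at a forest $y$. By Lemma \ref{key}, the
  result has as basis the sets $K$ such that
  \begin{equation}
    \label{basis}
    G(x,y)\subseteq K\quad\text{and}\quad R\not\subseteq K .
  \end{equation}
  Its differential is the simplicial boundary, in which the terms not
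  containing $G(x,y)$ are dropped.

  If $\rho x\not\leq y$, Lemma \ref{key} provides an element $q$ outside
  $R\cup G(x,y)$. Adding or removing $q$ does not affect (\ref{basis}).
  So the complex is the cone of an isomorphism, and is acyclic.

  If $\rho x\leq y$, then $G(x,y)$ contains $N\setminus R$, and
  (\ref{basis}) becomes $G(x,y)\subseteq K\neq N$. Since
  $G(x,y)\neq N$, the complex of all sets containing $G(x,y)$ is
  acyclic. Ours is obtained from it by omitting the top term $N$. Its
  homology is therefore a line in degree $n-1$, spanned by the boundary
  of $N$.

  For $\rho x\leq y\leq y'$, the structure map from $y$ to $y'$ drops
  the sets not containing $G(x,y')$. It sends the boundary of $N$ to the
  boundary of $N$. The only homology module of $\Se I_x$ is thus
  $P_{\rho x}$, in degree $n-1$.
\end{proof}

\subsection{Proof of the product theorem}

The plan is to move the Tamari lattice $W_0$ around $\FF(n)$ with the
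Serre functor, and then to show that $\CC(n)$ is made of two copies of
$\FF(n)$ up to derived equivalence. In $\DD(\FF(n))$, let
\begin{equation}
  X=\bigoplus_{x\in W_0}P_x,\qquad \Lambda=\End(X),\qquad
  M=\bigoplus_{j=0}^{2n-2}\Se^jX .
\end{equation}
Theorem \ref{rotation} gives, for every integer $r$,
\begin{equation}
  \label{orbit}
  \Se^{2r}X\simeq\bigoplus_{x\in W_r}P_x[r(n-1)],\qquad
  \Se^{2r+1}X\simeq\bigoplus_{x\in W_r}I_x[r(n-1)].
\end{equation}
As $W_r$ is an upper set, one has $\langle\Se^{2r}X\rangle=\DD_{W_r}$.

\begin{proposition}
  \label{vanish}
  If $|j|\leq 2n-2$ and $j\neq 0,1$, then $\Hom^*(X,\Se^jX)=0$.
\end{proposition}
\begin{proof}
  If $n$ does not divide $r$, no element of $W_0$ is comparable to an
  element of $W_r$. By (\ref{orbit}), both $\Hom^*(X,\Se^{2r}X)$ and
  $\Hom^*(\Se^{2r}X,X)$ vanish. The second space is dual to
  $\Hom^*(X,\Se^{2r+1}X)$.
\end{proof}

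\begin{proposition}
  \label{generate}
  One has $\langle M\rangle=\DD(\FF(n))$.
\end{proposition}
\begin{proof}
  Let $r\not\equiv-1$ modulo $n$. By (\ref{orbit}), $\langle M\rangle$
  contains $I_x$ for all $x\in W_r$. Let $L_r$ be the lower set of
  forests in which $r$ is a root. Let $\pi:L_r\to W_r$ be the
  order-preserving map which changes the value at each $r'\equiv r$ into
  $r'+n-1$. For $x\in W_r$, one has $y\leq x$ if and only if $y\in L_r$
  and $\pi(y)\leq x$.

  Pull-back along $\pi$, followed by extension by zero, is therefore an
  exact functor which sends the injective modules over $W_r$ into
  $\langle M\rangle$. It must send the simple modules there too, so that
  \begin{equation}
    \label{fibre}
    \kk[\pi^{-1}(x)]\in\langle M\rangle\qquad\text{for all }x\in W_r .
  \end{equation}
  Let $z_1,\dots,z_k$ be the subtrees attached to $r$ in $x$, from left
  to right. The fibre $\pi^{-1}(x)$ is a chain $y_0<\dots<y_k$. In
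  $y_j$, the subtrees $z_1,\dots,z_j$ are attached to $r$, while
  $z_{j+1},\dots,z_k$ are separate trees.

  For a forest $y$, let $\alpha(y)$ be the size of the tree containing
  $-1$, and $\beta(y)$ the size of the tree immediately to its left. We
  show that $\kk[y]\in\langle M\rangle$ by decreasing induction on
  $\alpha$ and, for fixed $\alpha$, by increasing induction on $\beta$.

  If $\alpha(y)=n$, then $y$ is in one of $W_0,\dots,W_{n-1}$ and
  (\ref{orbit}) applies. Otherwise let $r$ be the root of the tree
  counted by $\beta(y)$. This tree is not a translate of the next one
  by a multiple of $n$, so $r\not\equiv-1$. In the fibre of $\pi$
  through $y$, one has $y=y_j$, where $z_{j+1}$ contains $-1$. For $i>j$
  one has $\alpha(y_i)>\alpha(y)$. For $i<j$ one has
  $\alpha(y_i)=\alpha(y)$ and $\beta(y_i)=|z_j|<\beta(y)$. By induction,
  all the composition factors of the module (\ref{fibre}) other than
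  $\kk[y]$ are in $\langle M\rangle$. Hence so is $\kk[y]$.
\end{proof}

Let us deduce (\ref{eqforest}). The space $\Hom^*(X,X)$ is $\Lambda$, in
degree $0$. By Serre duality, $\Hom^*(X,\Se X)$ is the dual bimodule
$\Lambda^\vee$, also in degree $0$. By Propositions \ref{vanish} and
\ref{generate}, $M$ is tilting. Its endomorphism algebra consists of the
matrices of size $2n-1$ with entries in $\Lambda$ on the diagonal, in
$\Lambda^\vee$ just below it, and zero elsewhere.

Over $\TT(n-1)\times[2n-1]$, let $X'=Q\boxtimes V(0,1)$, where $Q$ is
the sum of the indecomposable projective modules over $\TT(n-1)$. Then
$\Hom^*(X',X')=\Lambda$. By (\ref{chain}), for $0\leq j\leq 2n-2$, the
object
\begin{equation}
  \Se^jX'\simeq\Se^jQ\boxtimes V(j,j+1)[j]
\end{equation}
generates $\DD_{\TT(n-1)\times\{j+1\}}$. Over a chain,
$\Hom^*(\kk[a],\kk[b])$ vanishes unless $b$ is $a$ or $a+1$. So
$M'=\bigoplus_{j=0}^{2n-2}\Se^jX'$ is tilting, and Serre duality shows
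that it has the same endomorphism algebra as $M$. Theorem \ref{rick}
gives (\ref{eqforest}). This equivalence sends $\Se^{2r}X$ to
$\Se^{2r}X'$, which proves the claim about $\DD_{W_r}$.

We now pass to $\CC(n)$.

\begin{lemma}
  \label{halves}
  In $\DD(\CC(n))$, one has
  $\PP_{\FF(n)}=\langle I_t\mid t\notin\FF(n)\rangle$.
\end{lemma}
\begin{proof}
  Let $t\notin\FF(n)$. Apply Lemma \ref{taylor} to the upper sets
  $\{z\mid z(k)>t(k)\}$, for the $k\in\ZZ/n$ such that $t(k)$ is finite.
  By Lemma \ref{join}, this resolves $I_t$ by modules $P_{t_K}$ in which
  every $t_K$ is a forest.

  Conversely, let $x$ be a forest. For $0\leq i<n$ and $i\leq l<x(i)$,
  let $m_{i,l}$ be the bracket function equal to $l$ on $[i,l]$ and to
  $\infty$ outside $[i,l]+n\ZZ$. One has $z\not\geq x$ if and only if
  $z\leq m_{i,l}$ for some such pair: if $z(i)<x(i)$, take $l=z(i)$ and
  use (\ref{bracket}). By Lemma \ref{taylor}, $P_x$ has a coresolution
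  by modules $I_t$, where each $t$ is the pointwise minimum of a
  possibly empty family of functions $m_{i,l}$. Such a $t$ is infinite
  outside the support of $x$, hence is not a forest.
\end{proof}

\begin{proposition}
  \label{double}
  There is an equivalence $\DD(\CC(n))\simeq\DD(\FF(n)\times[2])$ which
  sends $\DD_Y$ onto $\DD_{Y\times\{1\}}$ for every $Y\subseteq\FF(n)$.
\end{proposition}
\begin{proof}
  For a forest $x$, the injective module $I_x$ over $\CC(n)$ vanishes
  outside $\FF(n)$. By Lemma \ref{restrict}, there is an object
  $B_x\in\PP_{\FF(n)}$ with the same restriction to $\FF(n)$ as $I_x$.
  For forests $x$ and $y$, restriction identifies each of
  \begin{equation*}
    \Hom^*(B_x,B_y),\qquad\Hom^*(B_x,I_y),\qquad\Hom^*(I_x,I_y)
  \end{equation*}
  with the space $\Hom(I_x,I_y)$ computed over $\FF(n)$, compatibly with
  composition. By Lemma \ref{halves}, the $B_y$ generate
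  $\langle I_t\mid t\notin\FF(n)\rangle$. It follows that
  $\Hom^*(I_x,B_y)=0$, and that the $I_x$ and $B_x$ together generate
  $\DD(\CC(n))$.

  Their sum is thus tilting, and has the same endomorphism algebra as
  the sum of the indecomposable injective modules over
  $\FF(n)\times[2]$. Theorem \ref{rick} gives an equivalence sending
  $I_x$ to $I_{(x,1)}$ and $B_x$ to $I_{(x,2)}$. Finally, $Z$ is in
  $\DD_Y$ if and only if $\Hom^*(Z,B_x)=0$ for all forests $x$ and
  $\Hom^*(Z,I_x)=0$ for all forests $x\notin Y$. On the other side,
  these conditions define $\DD_{Y\times\{1\}}$.
\end{proof}

Apply Theorem \ref{rick} to $M\boxtimes(I_1\oplus I_2)$ and
$M'\boxtimes(I_1\oplus I_2)$, where $I_1$ and $I_2$ are modules over
$[2]$. Composing with Proposition \ref{double} gives
\begin{equation}
  \DD(\CC(n))\simeq\DD\big(\TT(n-1)\times[2n-1]\times[2]\big).
\end{equation}
As $\Se^{2r}X\boxtimes I_1$ generates $\DD_{W_r\times\{1\}}$, this
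equivalence sends $\DD_{W_r}$ onto $\DD_{\TT(n-1)\times\{(2r+1,1)\}}$.
By the last claim of Lemma \ref{restrict}, it sends $\PP_{\CC_J(n)}$
onto $\PP_{\TT(n-1)\times\EE_J(n)}$. The first claim of the same Lemma
now gives (\ref{eqlattice}), and Theorem \ref{product} is proved.

\subsection{Proof of periodicity}

It remains to treat each factor in (\ref{eqlattice}). For the first one,
we recover the theorem of Rognerud \cite{rognerud}.

\begin{proposition}
  \label{tamari}
  On $\DD(\TT(n-1))$, one has $\Se^{2n}\simeq[(n-1)(n-2)]$.
\end{proposition}
\begin{proof}
  By Theorem \ref{rotation} and (\ref{eqforest}), one has
  $\Se^{2n}\simeq[n(n-1)]$ over $\TT(n-1)\times[2n-1]$. Apply this to
  $P_x\boxtimes V(0,1)$ and restrict to $\TT(n-1)\times\{1\}$. By
  (\ref{chain}), one gets $\Se^{2n}P_x[2n-2]\simeq P_x[n(n-1)]$. Lemma
  \ref{objects} concludes.
\end{proof}

\begin{proposition}
  \label{small}
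  On $\DD(\EE(n))$, one has $\Se^{6n}\simeq[8(n-1)]$.
\end{proposition}
\begin{proof}
  Let $m=2n-1$. Denote by $u(a,b)$, $v(a,b)$ and $w(a,b)$ the
  restrictions to $\EE(n)$ of the objects
  \begin{equation*}
    V(a,b)\boxtimes P_2,\qquad V(a,b)\boxtimes P_1,\qquad
    V(a,b)\boxtimes I_1
  \end{equation*}
  over $[m]\times[2]$. The first of these objects is always in
  $\PP_{\EE(n)}$. The other two are in $\PP_{\EE(n)}$ when $a$ and $b$
  are odd, since $V(a,b)$ is then resolved by projective modules with
  even indices.

  Let $a$ and $b$ be even. The points $(j,1)$ with $j$ odd have been
  removed, so $w(a,b)\simeq w(a+1,b+1)$. By Lemma \ref{restrict},
  (\ref{chain}) and (\ref{two}), one has
  \begin{align*}
    \Se\,u(a,b)&\simeq v(a+1,b+1)[1],\\
    \Se\,v(a+1,b+1)&\simeq w(a+2,b+2)[1]\simeq w(a+3,b+3)[1],\\
    \Se\,w(a+3,b+3)&\simeq u(a+4,b+4)[2].
  \end{align*}
  Hence $\Se^{3n}u(a,b)\simeq u(a+4n,b+4n)[4n]=u(a,b)[4n-4]$. Let
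  $\Theta=\Se^{3n}[4-4n]$. Up to isomorphism, $\Theta$ fixes $u(a,b)$
  for $a,b$ even. As it commutes with $\Se$, it also fixes $v(a,b)$ and
  $w(a,b)$ for $a,b$ odd.

  If $\Theta$ fixes two objects $Y$ and $Z$ such that $\Hom(Y,Z)$ is a
  line, then it fixes the cone of a nonzero map $Y\to Z$. Applied to the
  surjection $v(a,b)\to w(a,b)$, this shows that $\Theta$ fixes $u(a,b)$
  for all odd $a<b$ in $[1,m]$.

  The indecomposable projective modules over $\EE(n)$ are the $v(a,m)$
  with $a$ odd and the $u(a,m)$, for $0\leq a<m$. Only the $u(a,m)$ with
  $a$ even are left. For even $a\leq m-3$, there is a non-split exact
  sequence
  \begin{equation*}
    0\to u(a+1,m)\to u(a,m)\oplus u(a+1,a+2)\to u(a,a+2)\to 0 .
  \end{equation*}
  Its ends are fixed by $\Theta$, and the corresponding space $\Ext^1$
  is a line. For $a=m-1$, the space of maps $u(1,m)\to u(0,m-1)$ is a
  line, and the cone of a nonzero one is $u(m-1,m)[1]\oplus u(0,1)$.
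  Both computations take place over the chain $[m]\times\{2\}$, which is
  an upper set.

  In each case $\Theta$ fixes a sum of two indecomposable objects, so
  $\Theta^2$ fixes both of them. Thus $\Theta^2$ fixes all the
  indecomposable projective modules, and Lemma \ref{objects} applies.
\end{proof}

By Propositions \ref{tamari} and \ref{small}, the functor $\Se^{6n}$
shifts every indecomposable projective module over
$\TT(n-1)\times\EE(n)$ by
\begin{equation*}
  3(n-1)(n-2)+8(n-1)=(n-1)(3n+2).
\end{equation*}
By Theorem \ref{rotation} and (\ref{two}), it shifts every
indecomposable projective module over $\FF(n)\times[2]$ by
$3n(n-1)+2n=n(3n-1)$. Lemma \ref{objects}, Theorem \ref{product} and
Proposition \ref{double} then give Theorem \ref{main}.

\end{document}
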